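\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\vp}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Isosingular loci without Artin approximation}
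\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiu and Hauser proved that the isosingular loci of an algebraic variety
are locally closed and smooth, and that in characteristic $0$ they split
off as maximal smooth factors of the formal neighborhoods. We give an
elementary proof of these results. Artin's approximation theorems are
replaced by the closedness of unipotent orbits and a Taylor expansion.
The argument also yields the splitting in positive characteristic when the
orbit maps of the truncated contact groups are separable, which answers a
question of Chiu and Hauser.
\end{abstract}

\maketitle

Given a point $p$ of a complex analytic space $X$, let $\Iso(X,p)$ be the
set of points at which the germ of $X$ is isomorphic to the germ $X_p$.
Its structure was determined by Ephraim:

\begin{theorem*}[\cite{Eph78}]
The set $\Iso(X,p)$ is a locally closed submanifold of $X$, and $X_p$ is
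the product of $\Iso(X,p)_p$ with a germ which has no smooth factor of
positive dimension.
\end{theorem*}

Hauser and M\"uller \cite{HM89} later treated arbitrary analytic families
of germs. The algebraic case is due to Chiu and Hauser \cite{CH22}. For a
variety $X$ over an algebraically closed field $k$ and $x\in X(k)$, they
define the \emph{isosingular locus} in terms of formal neighborhoods,
\[
  \Iso(X,x):=\{z\in X(k)\mid \wh X_z\simeq \wh X_x\},
\]
and they prove the following two theorems.

\begin{introtheorem}[\cite{CH22}]\label{t:A}
Let $X$ be a variety over an algebraically closed field $k$ of any
characteristic, and let $x\in X(k)$.
\begin{enumerate}
\item The set $\Iso(X,x)$ is Zariski locally closed in $X(k)$.
\item The reduced subscheme $X^{(x)}\subset X$ with this set of $k$-points
is smooth.
\end{enumerate}
\end{introtheorem}

\begin{introtheorem}[\cite{CH22}]\label{t:B}
If moreover $k$ has characteristic $0$, then
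\[
  \wh X_x\simeq \wh{(X^{(x)})}_x\times \wh Y_y
\]
for a variety $Y$ and a point $y\in Y(k)$ such that $\wh Y_y$ has no
smooth factors, meaning that it is not of the form
$\wh Z_z\times\wh{(\A^1)}_0$.
\end{introtheorem}

The proof in \cite{CH22}, which is the only one we know of, has four main
inputs. Local closedness comes from Artin's uniform strong approximation
theorem \cite[Theorem 6.1]{Art69}. Smoothness, and the absence of smooth
factors, come from his theorem that formally isomorphic points have a
common \'etale neighborhood. The product decomposition uses formal
smoothness for the infinite-dimensional contact group and its orbits,
followed by the Nagata--Zariski--Lipman criterion.

The purpose of this paper is to prove both theorems without any of these
four tools. The main observation is that the contact group is pro-unipotent
apart from its linear part, and that orbits of unipotent groups are closed.
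Hence, if one records a jet of the equivalence along with the point $z$,
then being equivalent to $x$ up to order $n$ becomes a \emph{closed}
condition. These conditions stabilize by Hilbert's basis theorem, and this
replaces strong approximation. Next, a Taylor expansion shows that the
completed local rings of $X^{(x)}$ depend only on those of $X$, so no
\'etale neighborhoods are needed. Finally, the product decomposition is
built directly, one order at a time. As no vector field is integrated, the
characteristic enters only through separability, and we get a little more.

\begin{introtheorem}\label{t:C}
Let $k$ be algebraically closed of any characteristic and let
$0\in X\subset\A^N$ be defined by $f=(f_1,\dots,f_r)$. Suppose that the
orbit map $\cK_n\to\cK_n\cdot j_nf$ of the truncated contact group (see
Section~\ref{s:A}) is separable for infinitely many $n$. Then the
conclusion of Theorem~\ref{t:B} holds for $x=y=0$ and $Y=X\cap L$, where
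$L\subset\A^N$ is any linear complement of $T_0X^{(0)}$.
\end{introtheorem}

For $r=1$ this gives a positive answer to the question posed in the
introduction of the arXiv version of \cite{CH22}.

Several ideas below are borrowed. From \cite{Eph78,CH22} we keep the use of
contact orbits of Taylor expansions. From \cite{CH22} we also keep the plan
of deducing smoothness from a single smooth point, and of excluding smooth
factors by a dimension count. Lemma~\ref{l:contact} goes back to Mather
\cite{Mat69}, and Lemma~\ref{l:KR} is the theorem of Kostant and Rosenlicht
\cite{Ros61}; we include their short proofs. Unipotent jet groups are a
familiar tool in finite determinacy since the work of Bruce, du Plessis and
Wall \cite{BPW87}, and formal equivalence of ideals was already studied by
Seidenberg \cite{Sei69}. Lemma~\ref{l:trivial} is a formal counterpart of
the triviality theorem of \cite{HM89}, proved by the usual order-by-order
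method of deformation theory; see \cite{Ker22} for related criteria in
arbitrary characteristic. The role of separability was brought out by
Greuel and Pham \cite{GP18}.

\subsection*{Conventions}
The field $k$ is algebraically closed. A variety is a separated $k$-scheme
of finite type, possibly reducible or nonreduced. All morphisms are over
$k$, points are $k$-points, and $\wh X_x=\Spf\wh\cO_{X,x}$. Besides Krull's
intersection theorem and Kolchin's theorem that a group of unipotent
matrices fixes a nonzero vector, we use two textbook facts.
\begin{enumerate}
\item[(F1)] An orbit $Gv$ of a smooth connected linear algebraic group $G$
is open in its closure. If $Gv$ is given the reduced structure, then
$G\to Gv$ is separable if and only if $T_1G\to T_v(Gv)$ is surjective. This
always holds in characteristic $0$. See \cite[1.8, 6.7]{Bor91}.
\item[(F2)] A nonempty reduced variety has a smooth point, and its
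completed local rings are reduced. For the latter see \cite[7.8.3]{EGA}.
\end{enumerate}

\section{Unipotent orbits and proof of Theorem~\ref{t:A}}\label{s:A}

The intersection of $\Iso(X,x)$ with an open subset $X'\subset X$ is either
empty or an isosingular locus of $X'$. For all three theorems we may
therefore assume that $X\subset\A^N$ is defined by a column
$f=(f_1,\dots,f_r)$ of polynomials in $t=(t_1,\dots,t_N)$, and that $x=0$.
Put $P=k[[t]]$ and $\fm=(t)$. For $F\in P^r$ let $(F)$ be the ideal
generated by its entries. For $z\in k^N$ put $f_z(t)=f(z+t)$, so that
$\wh\cO_{X,z}=P/(f_z)$ if $z\in X(k)$.

\begin{definition}
For a $k$-algebra $R$, the \emph{contact group} $\cK(R)$ consists of the
pairs $(M,\vp)$, where $M\in\GL_r(R[[t]])$ and $\vp\in R[[t]]^N$ satisfies
$\vp(0)=0$ and $\frac{\partial\vp}{\partial t}(0)\in\GL_N(R)$. Its product
and its action on $R[[t]]^r$ are
\[
  (M,\vp)(M',\vp')=(M\,(M'\circ\vp),\,\vp'\circ\vp),\qquad
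  (M,\vp)\cdot F=M\,(F\circ\vp).
\]
We write $F\sim G$ if $F,G\in P^r$ lie in the same $\cK(k)$-orbit.
\end{definition}

For $n\ge1$ let $j_n$ denote truncation modulo $(t)^{n+1}$. The truncated
pairs form a smooth connected linear algebraic group $\cK_n$: the
coefficients of degree $\le n$ identify it with a principal open subset of
an affine space. It acts linearly on $V_n=(P/\fm^{n+1})^r$, and
$\cK(k)=\varprojlim\cK_n(k)$. We denote by $O_n\subset V_n$ the orbit of
$j_nf$, and by $Z_n$ its closure with the reduced structure. Since
$\cK_n\times Z_n$ is reduced, the action restricts to a morphism
$\cK_n\times Z_n\to Z_n$. In other words,
\begin{equation}\label{e:stable}
  \cK_n(R)\cdot Z_n(R)=Z_n(R)\quad\text{for every $k$-algebra $R$.}
\end{equation}
We begin with two classical lemmas.

\begin{lemma}\label{l:contact}
Let $F,G\in\fm P^r$. Then $P/(F)\simeq P/(G)$ if and only if $F\sim G$.
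\end{lemma}

\begin{proof}
Let $(B,\fn)$ be a local $k$-algebra with residue field $k$. If two columns
$u,v\in B^e$ generate the same ideal $I$, then $v\in\GL_e(B)\,u$. Indeed,
both span the vector space $I/\fn I$, so $v\equiv C_0u$ modulo $\fn I$ for
some $C_0\in\GL_e(k)$. Hence $v=(C_0+C_1)u$, where $C_1$ has entries in
$\fn$.

Now let $\pi_F,\pi_G\colon P\to B$ be surjections with kernels $(F)$ and
$(G)$. Both $\pi_F(t)$ and $\pi_G(t)$ generate $\fn$, so
$\pi_F(t)=\pi_G(Ct)$ for some $C\in\GL_N(P)$. Put $\vp=Ct$. The
automorphism $h\mapsto h\circ\vp$ of $P$ satisfies
$\pi_G(h\circ\vp)=\pi_F(h)$, whence $(F\circ\vp)=(G)$. Applying the first
paragraph to $P$ gives $G=M\,(F\circ\vp)$ with $M\in\GL_r(P)$. The converse
is clear.
\end{proof}

\begin{lemma}\label{l:KR}
If a smooth connected linear algebraic group $U$ acts on a
finite-dimensional vector space by unipotent linear maps, then its orbits
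are closed.
\end{lemma}

\begin{proof}
Let $Z$ be the closure of an orbit $O$. By (F1), $Z\setminus O$ is a proper
closed $U$-stable subset of $Z$. For large $e$, the functions on $Z$ which
vanish on $Z\setminus O$ and are given by polynomials of degree $\le e$
thus form a nonzero finite-dimensional space, on which $U$ acts
unipotently. This space contains an invariant $h\ne0$. Being constant on
$O$, the function $h$ is a nonzero constant on $Z$. So $Z\setminus O$ is
empty.
\end{proof}

The next statement is the one for which \cite{CH22} uses strong
approximation.

\begin{proposition}\label{p:finite}
There is an integer $\beta\ge1$ such that, for all $z\in k^N$, we have
$f_z\sim f$ if and only if $j_\beta f_z\in O_\beta$.
\end{proposition}

\begin{proof}
For $n\ge m\ge1$ consider the set
\[
  E_{m,n}=\{(g,z)\in\cK_m(k)\times k^N\mid
  \tilde g\cdot j_nf_z=j_nf\text{ for some lift }
  \tilde g\in\cK_n(k)\text{ of }g\}.
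\]
We claim that it is closed. Let $U$ be the kernel of $\cK_n\to\cK_m$; as a
variety it is an affine space. Its elements satisfy $M\equiv1$ and
$\vp\equiv t$ modulo $\fm^2$, so they preserve the homogeneous part of
lowest degree of every jet. Thus $U$ acts unipotently on $V_n$, and
$U\cdot j_nf$ is closed by Lemma~\ref{l:KR}. Let
$\iota\colon\cK_m\to\cK_n$ be the morphism of varieties which sets the
additional coefficients equal to zero. The lifts of $g$ form the coset
$U\iota(g)$, and therefore
\[
  (g,z)\in E_{m,n}\iff \iota(g)\cdot j_nf_z\in U\cdot j_nf .
\]
As $(g,z)\mapsto\iota(g)\cdot j_nf_z$ is a morphism, the claim follows.

For fixed $m$ the closed sets $E_{m,n}$ decrease with $n$, so for $n\gg0$
they all equal one set $E_m$. Truncation maps $E_{m+1,n}$ onto $E_{m,n}$
for every $n>m$, by the definition of these sets. Taking $n$ large, we see
that it maps $E_{m+1}$ onto $E_m$.

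Choose $\beta$ with $E_{1,\beta}=E_1$. If $j_\beta f_z\in O_\beta$, then
$(g_1,z)\in E_1$ for some $g_1$. Lift this pair successively to pairs
$(g_m,z)\in E_m$. Then $g_m\cdot j_mf_z=j_mf$ for all $m$, so
$g=\varprojlim g_m\in\cK(k)$ satisfies $g\cdot f_z=f$. The converse follows
by truncation.
\end{proof}

\begin{remark}
We used only that the coefficients of $f_z$ are regular functions of $z$.
The proposition thus holds for any family of formal power series
parametrized by a variety, with no bound on degrees.
\end{remark}

Fix such a $\beta$ and let $\gamma\colon\A^N\to V_\beta$ be the morphism
$z\mapsto j_\beta f_z$.

\begin{proof}[Proof of Theorem~\ref{t:A}(1)]
If $\gamma(z)\in O_\beta$, then $f(z)=0$. Hence Lemma~\ref{l:contact} and
Proposition~\ref{p:finite} give $\Iso(X,0)=\gamma^{-1}(O_\beta)$, which is
locally closed by (F1).
\end{proof}

Write $S=X^{(0)}$. To prove that $S$ is smooth, we recover its completed
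local ring at $z$ from the series $f_z$ alone. Let $a=(a_1,\dots,a_N)$ be
new variables. For $F\in P^r$ we regard $F(a+t)$ as a series in $t$ with
coefficients in $k[[a]]$, so that $j_\beta F(a+t)\in V_\beta(k[[a]])$. Put
\[
  J(F)=\bigl(h(j_\beta F(a+t))\bigm| h\in k[V_\beta],\
  h|_{Z_\beta}=0\bigr),\qquad Q(F)=k[[a]]/J(F).
\]
Thus $J(F)$ is the smallest ideal of $k[[a]]$ modulo which $j_\beta F(a+t)$
is a point of $Z_\beta$.

For $z\in S(k)$ we have $j_\beta f_z(a+t)=\gamma(z+a)$. So $Q(f_z)$ is the
completed local ring at $z$ of the scheme-theoretic preimage
$\Sigma=\gamma^{-1}(Z_\beta)$. Since $O_\beta$ is open in $Z_\beta$, the
scheme $S$ is open in $\Sigma_\red$. Hence $\wh\cO_{S,z}$ is the quotient
of $Q(f_z)$ by a nilpotent ideal. It is reduced by (F2), so
\begin{equation}\label{e:Q}
  \wh\cO_{S,z}\simeq Q(f_z)_\red\qquad\text{for all }z\in S(k).
\end{equation}

\begin{lemma}\label{l:intrinsic}
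If $F\sim G$, then $Q(F)\simeq Q(G)$.
\end{lemma}

\begin{proof}
Let $G=M\,(F\circ\vp)$. The pair $g=(M(a+t),\,\vp(a+t)-\vp(a))$ belongs to
$\cK(k[[a]])$, and
\[
  G(a+t)=g\cdot F(\vp(a)+t).
\]
By \eqref{e:stable}, the $\beta$-jets of $G(a+t)$ and $F(\vp(a)+t)$ lie in
$Z_\beta$ modulo exactly the same ideals of $k[[a]]$. Hence $J(G)$ is the
image of $J(F)$ under the automorphism $a\mapsto\vp(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}(2)]
For $z\in S(k)$ we have $f_z\sim f$. By \eqref{e:Q} and
Lemma~\ref{l:intrinsic}, the rings $\wh\cO_{S,z}$ are therefore all
isomorphic. By (F2) one of them is regular. So all of them are, and $S$ is
smooth.
\end{proof}

\section{Trivial families and the proof of Theorems~\ref{t:B}
and~\ref{t:C}}\label{s:B}

We keep the above notation. Our aim is to trivialize the family of Taylor
expansions of $f$ along $S$; the product decomposition will follow by
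restricting to a linear subspace. Consider the $P$-submodule
\[
  T=\Bigl\{Bf+\frac{\partial f}{\partial t}\,\xi\Bigm|
  B\in P^{r\times r},\ \xi\in\fm P^N\Bigr\}\subset P^r .
\]
For $\varepsilon^2=0$ we have
$(1+\varepsilon B,\,t+\varepsilon\xi)\cdot f
=f+\varepsilon(Bf+\frac{\partial f}{\partial t}\xi)$. So $j_nT$ is the
image of the differential of the orbit map $\cK_n\to O_n$ at the identity.
By (F1), the hypothesis of Theorem~\ref{t:C} says that
\begin{equation}\label{e:sep}
  T_{j_nf}Z_n=j_nT\quad\text{for infinitely many }n.
\end{equation}

\begin{lemma}\label{l:trivial}
Assume \eqref{e:sep} and let $R=k[[s]]$, where $s=(s_1,\dots,s_d)$. Let
$F\in R[[t]]^r$ satisfy $F\equiv f$ modulo $(s)$ and $j_nF\in Z_n(R)$ for
all $n$. Then $g\cdot F=f$ for some $g\in\cK(R)$ with $g\equiv1$ modulo
$(s)$.
\end{lemma}

\begin{proof}
Starting with $g_1=1$, we construct $g_i\in\cK(R)$ such that
$g_i\cdot F\equiv f$ and $g_{i+1}\equiv g_i$ modulo $(s)^i$. Their
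$(s)$-adic limit is the required $g$. Given $g_i$, write
\[
  g_i\cdot F\equiv f+\sum_{|\alpha|=i}s^\alpha H_\alpha
  \mod (s)^{i+1},\qquad H_\alpha\in P^r .
\]
Let $h\in k[V_n]$ vanish on $Z_n$. By \eqref{e:stable}, and because
$2i\ge i+1$,
\[
  0=h(j_n(g_i\cdot F))\equiv\sum_{|\alpha|=i}s^\alpha\,
  dh_{j_nf}(j_nH_\alpha)\mod (s)^{i+1}.
\]
Thus $j_nH_\alpha\in T_{j_nf}Z_n$ for all $n$. By \eqref{e:sep} we get
$H_\alpha\in T+\fm^{n+1}P^r$ for infinitely many $n$, and Krull's
intersection theorem for $P^r/T$ gives $H_\alpha\in T$. Write
$H_\alpha=B_\alpha f+\frac{\partial f}{\partial t}\xi_\alpha$ with
$\xi_\alpha\in\fm P^N$, and set
\[
  g_{i+1}=\Bigl(1-\sum_{|\alpha|=i}s^\alpha B_\alpha,\
  t-\sum_{|\alpha|=i}s^\alpha\xi_\alpha\Bigr)\,g_i .
\]
Modulo $(s)^{i+1}$ we then have
$g_{i+1}\cdot F\equiv f+\sum s^\alpha
(H_\alpha-B_\alpha f-\frac{\partial f}{\partial t}\xi_\alpha)=f$.
\end{proof}

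Smooth factors are controlled by the following bound, which needs no
separability. It appears in \cite{CH22}, where it is derived from Artin
approximation.

\begin{lemma}\label{l:bound}
If $\wh\cO_{X,0}\simeq A[[t_1,\dots,t_e]]$ for some $k$-algebra $A$, then
$e\le\dim_0S$.
\end{lemma}

\begin{proof}
The ring $A$ is a quotient of $\wh\cO_{X,0}$ of embedding dimension at most
$N-e$. So $A\simeq k[[t_{e+1},\dots,t_N]]/(G)$ for some column $G$ of
series without constant term. Appending zeros to $f$ or to $G$ changes none
of $X$, $S$ and $A$, so we may assume that both columns have length $r$.
Then $P/(G)\simeq P/(f)$, and $G\sim f$ by Lemma~\ref{l:contact}.

Modulo $(a_{e+1},\dots,a_N)$ we have $G(a+t)\equiv G(t)$, and
$j_\beta G\in O_\beta$. Therefore $J(G)\subset(a_{e+1},\dots,a_N)$. Now
\eqref{e:Q} and Lemma~\ref{l:intrinsic} give
$\dim_0S=\dim Q(f)=\dim Q(G)\ge e$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:B} and~\ref{t:C}]
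In characteristic $0$ all orbit maps are separable, so it is enough to
prove Theorem~\ref{t:C}. By Theorem~\ref{t:A} we may identify
$\wh\cO_{S,0}$ with $R=k[[s_1,\dots,s_d]]$, where $d=\dim_0S$. Let
$\sigma(s)\in R^N$ consist of the restrictions to $S$ of the coordinate
functions of $\A^N$. Then $\sigma(0)=0$, and the linear part of $\sigma$ is
an isomorphism $k^d\to T_0S$.

For every $n$, the morphism $z\mapsto j_nf_z$ sends $S(k)$ into $O_n$.
Since $S$ is reduced, it restricts to a morphism $S\to Z_n$. Hence
Lemma~\ref{l:trivial} applies to $F=f(\sigma(s)+t)$, and it provides
$(M,\vp)\in\cK(R)$ with
\begin{equation}\label{e:trivial}
  M(s,t)\,f\bigl(\sigma(s)+\vp(s,t)\bigr)=f(t),\qquad
  \vp(s,0)=0,\quad\vp(0,t)=t .
\end{equation}
Choose a linear isomorphism $\lambda\colon k^{N-d}\to L$, let
$u=(u_1,\dots,u_{N-d})$, and put
\[
  \Phi(s,u)=\sigma(s)+\vp(s,\lambda(u)).
\]
The linear part of $\Phi$ is that of $\sigma(s)+\lambda(u)$. It is
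invertible because $k^N=T_0S\oplus L$. So $h\mapsto h\circ\Phi$ is an
isomorphism $P\to k[[s,u]]$. Setting $t=\lambda(u)$ in \eqref{e:trivial}
shows that it carries $(f)$ to the ideal generated by the entries of
$f(\lambda(u))$. These are the equations of $Y=X\cap L$, so
\[
  \wh\cO_{X,0}\simeq\wh\cO_{Y,0}[[s_1,\dots,s_d]],
  \qquad\text{that is,}\qquad
  \wh X_0\simeq\wh S_0\times\wh Y_0 .
\]
If $\wh Y_0$ had a smooth factor, Lemma~\ref{l:bound} would give
$d+1\le d$.
\end{proof}

We close by locating the step that fails without separability.

\begin{example}
In characteristic $p>0$, Chiu and Hauser \cite{CH22} give
$f=t_1^p+t_2^pt_3$ as a counterexample to the conclusion of
Theorem~\ref{t:B}. Along the $t_3$-axis the Taylor expansions are
$F=f+s\,t_2^p$. For $c\in k$ we have
$f+c\,t_2^p=f(t_1+c^{1/p}t_2,t_2,t_3)$, so $j_n(t_2^p)$ is tangent to $O_n$
at $j_nf$ for every $n$. On the other hand $T=(f)+\fm\,t_2^p$, so $j_pT$ is
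spanned by $t_1^p$. Thus the orbit map is inseparable for all $n\ge p$, and
the induction in Lemma~\ref{l:trivial} stops at its first step, with
$H=t_2^p\notin T$.
\end{example}

\end{document}
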